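\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.76,centering]{geometry}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sst}{\mathrm{ss}}
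\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{First order rigidity of Mori chambers of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the walls of the Mori chamber decomposition of a Fano manifold persist
under first order deformations, in every dimension. This is an infinitesimal form of the
smooth case of a conjecture of de Fernex and Hacon, and it gives the conjecture itself
unless some flip has an everywhere nonreduced center. The proof also applies to the
minimal model program of an arbitrary smooth projective family.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the smooth case of a conjecture on deformations of Fano varieties.

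\begin{conjecture}[de Fernex--Hacon, cf.\ \cite{dFH11}]
\label{conj}
Let $f \colon X \to T$ be a smooth family of complex Fano manifolds over a smooth curve.
Then the Mori chamber decomposition of the movable cone of the fiber $X_s$ is locally
constant in $s \in T$.
\end{conjecture}

One of the chambers is the nef cone, and Wi\'sniewski proved that this chamber is constant
\cite{Wis91,Wis09}. His proof combines deformations of rational curves with the hard
Lefschetz theorem, and it needs the family to be smooth. The other chambers are the nef
cones of the small $\bQ$-factorial modifications of $X_s$. These are usually singular,
and their contractions need not be negative with respect to the canonical class.

De Fernex and Hacon studied the problem for Fano varieties with $\bQ$-factorial terminal
singularities \cite{dFH11,dFH12}. They showed that the Cox rings form a flat family and
that the movable cone is constant. They also showed that the whole decomposition is
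constant in dimension at most three, and in dimension four in the Gorenstein case.
An early version of \cite{dFH11} conjectured this in all dimensions, and Totaro gave
counterexamples with singular special fiber \cite{Tot12}. Results over a dense open subset
of the base can be found in \cite{CLZ25}. As far as we know, Conjecture~\ref{conj} is open
in every dimension greater than four.

The decomposition can only jump if some small modification $X'$ of the total space has a
flipping contraction $\psi \colon X' \to W$ which is an isomorphism on the general fiber.
The image of the exceptional locus of $\psi$ has a natural scheme structure, and we call
this scheme the \emph{center} of $\psi$ (see Definition~\ref{def:center}). The problem is
to show that every center dominates $T$. We prove that this is so to first order.
Here we assume, as we may after an \'etale base change, that every line bundle on a fiber
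extends to $X$.

\begin{introtheorem}[cf.\ Theorem~\ref{th:Fano} and Corollary~\ref{cor:constant}]
\label{th:A}
Let $X \to T$ be a smooth family of complex Fano manifolds over a smooth curve, let $X'$ be
a small $\bQ$-factorial modification of $X$ over $T$, and let $S$ be the center of an
elementary birational contraction of $X'$ over $T$. Then every closed point of $S$, lying
over $s \in T$, extends to a section of $S$ over the first infinitesimal neighborhood of $s$.

In particular, Conjecture~\ref{conj} holds for $X \to T$ if none of these centers is
everywhere nonreduced.
\end{introtheorem}

No assumption is made on the dimension, on the singularities of $X'$, or on the sign of
$K_{X'}$ on the contracted curves. Totaro's examples show that the statement fails if one
fiber is allowed to have a node, or to be smooth but only weak Fano
(see Example~\ref{eg:Totaro}).

For contractions that are negative with respect to the canonical class, the fibers do not
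need to be Fano. Given a birational map $X \rat X'$, we write $K_X \ge K_{X'}$ if the
difference of the pull-backs of $K_X$ and $K_{X'}$ to a common resolution is effective.
This holds for any composition of steps of the minimal model program of $X$.

\begin{introtheorem}[cf.\ Theorem~\ref{th:MMP}]
\label{th:B}
Let $X \to T$ be a smooth projective morphism to a smooth curve, and let $X \rat X'$ be a
birational map over $T$ to a normal $\bQ$-Gorenstein variety, projective over $T$, such that
$K_X \ge K_{X'}$. Then $X' \to T$ is surjective on Zariski tangent spaces at every point.
In particular, $X' \to T$ is smooth wherever $X'$ is smooth.
\end{introtheorem}

Theorem~\ref{th:MMP} also contains a statement on the centers of the contractions of $X'$.
For smooth $X'$, the conclusion is what one would expect from the embedding of derived
categories conjectured by Kawamata \cite{Kaw02}. Counterexamples to the existence of such
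an embedding have recently been announced \cite{ZZ26}, and our proof does not use it.

Both theorems are proved by looking at the complex $(\Omega^\bullet, dt \wedge)$, where $t$
is a coordinate on $T$. This complex is exact on $X$. In the Fano case, the spectrum of the
Cox ring carries a volume form whose degree is the anticanonical class. A variant of
Teleman's quantization theorem \cite{Tel00} shows that the unstable locus does not
contribute to cohomology in this degree, so the class of the volume form vanishes on a
resolution of the whole spectrum. The Grauert--Riemenschneider theorem then prevents $dt$
from vanishing at any point.

We do not prove Conjecture~\ref{conj} in full. What remains is to exclude a flip whose
center is an infinitesimal thickening, in the direction of $T$, of a subscheme of a fiber.
Example~\ref{eg:second} shows that the first order lifts given by our method can be
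obstructed at the next order, so a further idea is needed for this.

\section{Cox rings and the de Fernex--Hacon conjecture}

We work over $\bC$, and points are closed points.

\begin{definition}
A morphism from a scheme of finite type $Z$ to a smooth curve $T$ is \emph{submersive} if
it is surjective on Zariski tangent spaces at every point. Equivalently, every $z \in Z$
extends to a section over the first infinitesimal neighborhood of its image $s$.
If $t$ is a local parameter at $s$, this means that $t \notin \fm_z^2$.
\end{definition}

Note that if $Z \to Z'$ is a surjective morphism over $T$ and $Z$ is submersive over $T$,
then so is $Z'$.

Let $f \colon X \to T$ be a smooth projective morphism whose fibers are Fano manifolds.
Conjecture~\ref{conj} is local in the \'etale topology of $T$. We therefore always assume,
for such a family, that $T$ is a smooth affine curve and that restriction gives an
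isomorphism $\Pic(X)/f^*\Pic(T) \cong \Pic(X_s)$ for every $s \in T$. We choose line
bundles $L_1,\dots,L_\rho$ giving a basis of this free abelian group. We set $M = \bZ^\rho$,
write $L^m = \bigotimes L_i^{m_i}$ for $m \in M$, and define the Cox ring
\[
R(X) = \bigoplus_{m \in M} H^0(X,L^m).
\]
We refer to \cite{HK00} for Mori chambers and small $\bQ$-factorial modifications.
We need the following two results.

\begin{theorem}[{\cite[Corollaries~1.1.5 and~1.3.2]{BCHM10}}]
\label{th:BCHM}
The ring $R(X)$ is finitely generated. The relative movable cone $\Mov(X/T)$ is the union
of finitely many rational polyhedral cones $\Nef(X_i/T)$, where the $X_i$ are the small
$\bQ$-factorial modifications of $X$ over $T$. Every facet of $\Nef(X_i/T)$ meeting the
interior of $\Mov(X/T)$ defines a small contraction of $X_i$ over $T$ of relative Picard
number one.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1, Proposition~6.4, Theorem~6.8]{dFH11}}]
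\label{th:dFH}
The restriction map $H^0(X,L^m) \to H^0(X_s,L^m|_{X_s})$ is surjective for all $m \in M$
and $s \in T$, and the cone $\Mov(X_s) \subset M_\bR$ does not depend on $s$.
\end{theorem}

For smooth families, the first assertion goes back to Siu \cite{Siu02}; see also
\cite[Theorem~6.1]{Tot12}. It says that the fiber of $R(X)$ at $s$ is the Cox ring of $X_s$.

\begin{definition}
\label{def:center}
Let $\psi \colon X' \to W$ be an \emph{elementary birational contraction} over $T$, that is,
a birational morphism of relative Picard number one between normal varieties projective
over $T$, with $X'$ being $\bQ$-factorial. The \emph{center} of $\psi$ is the closed
subscheme of $W$ defined by the ideal
\[
\fc = \sum_D \psi_*\cO_{X'}(D) \cdot \psi_*\cO_{X'}(-D) \subset \cO_W,
\]
where $D$ ranges over the Weil divisors on $X'$ that are not numerically trivial over $W$.
\end{definition}

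The support of the center is the image of the exceptional locus. Indeed, taking for $D$ an
ample Cartier divisor, we see that $\fc$ is trivial wherever $\psi$ is an isomorphism.
Conversely, if $\fc$ is trivial at $w$, then for some $D$ the product of a section of $D$
and a section of $-D$ is a unit at $w$. Then $D$ is principal over a neighborhood of $w$,
and so $\psi^{-1}(w)$ contains no curves.

The next lemma is the usual reformulation of the conjecture.

\begin{lemma}
\label{l:reduction}
Assume that the center of every small elementary contraction of every $X_i$ over $T$
dominates $T$. Then, for every $s \in T$, the Mori chambers of $\Mov(X_s)$ are the cones
$\Nef(X_i/T)$.
\end{lemma}

\begin{proof}
A divisor that is movable over $T$ is movable on a general fiber. A divisor that is movable
on a fiber is movable over $T$, since its sections extend. Hence Theorem~\ref{th:dFH} gives
$\Mov(X_s) = \Mov(X/T)$ for all $s$.

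By the same theorem, the formation of $\Proj \bigoplus_k H^0(X,L^{km})$ commutes with
restriction to $X_s$. Thus all rational classes in the interior of $\Nef(X_i/T)$ define the
same birational map $X_s \rat X_{i,s}$, and $\Nef(X_i/T)$ is contained in a Mori chamber
$\Delta$ of $\Mov(X_s)$. Suppose that the inclusion is strict. Then the interior of $\Delta$
contains a rational point in the relative interior of a facet of $\Nef(X_i/T)$.
Let $\psi \colon X_i \to W$ be the small contraction defined by this facet. On $X_s$, the
point defines the composition of $X_s \rat X_{i,s}$ with $X_{i,s} \to W_s$. Since the point
is interior to $\Delta$, the map $X_{i,s} \to W_s$ is an isomorphism. This is impossible,
because the center of $\psi$ is proper over $T$ and hence meets $W_s$.
\end{proof}

\begin{example}[{\cite[Theorem~1.1]{Tot12}}]
\label{eg:Totaro}
Let $a \ge b > 1$. Give the variables $x_0,\dots,x_a$ degree $(1,0)$, the variables
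$y_0,\dots,y_b$ degree $(0,1)$, and the variable $z$ degree $(1,1)$. The equation
\[
x_0y_0 + \dots + x_by_b = tz
\]
defines a family $X \to \bA^1_t$ inside a projective bundle over $\bP^a$, with general
fiber $\bP^a \times \bP^b$. If $a > b$, then $X_0$ is a $\bQ$-factorial terminal Fano
variety, whose only singularity is a node when $a = b+1$. If $a = b$, then $X_0$ is smooth
and weak Fano. The forms of degree $(1,1)$ define a small contraction $X \to W$ with
exceptional locus $\{y = t = 0\}$. The coordinate ring of the chart $\{z \ne 0\}$ of $W$ is
generated by the functions $x_iy_j/z$, and these lie in $\fc$. So the center is a reduced
point, which is not submersive over $\bA^1$.
\end{example}

\section{Lifting points of varieties with a torus action}

Let $Y$ be a smooth variety of dimension $N$ and let $\alpha \in H^0(Y,\Omega_Y^1)$.
Consider the complex
\[
\Omega^\bullet_{Y,\alpha} \colon \qquad
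\cO_Y \xrightarrow{\ \alpha\wedge\ } \Omega_Y^1 \xrightarrow{\ \alpha\wedge\ } \cdots
\xrightarrow{\ \alpha\wedge\ } \Omega_Y^N = \omega_Y,
\]
placed in degrees $0,\dots,N$. It is familiar from generic vanishing theory \cite{GL87}.
Through the isomorphisms $\Omega_Y^{N-k} \cong \omega_Y \otimes \bigwedge^k T_Y$, and up to
signs, $\Omega^\bullet_{Y,\alpha}[N]$ is the tensor product of $\omega_Y$ with the Koszul
complex of the map $\alpha \colon T_Y \to \cO_Y$. In particular, it is exact where $\alpha$
does not vanish.

\begin{definition}
A form $\sigma \in H^0(Y,\omega_Y)$ is \emph{$\alpha$-exact} if its class in the
hypercohomology group $\bH^N(Y,\Omega^\bullet_{Y,\alpha})$ is zero.
\end{definition}

This property is preserved by restriction to open subsets. The first of the next two lemmas
produces $\alpha$-exact forms, and the second shows that they must vanish where $\alpha$ does.

\begin{lemma}
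\label{l:exact}
Let $g \colon Y \to P$ be a morphism of smooth varieties of dimension $N$, and let $\alpha$
be a nowhere vanishing one-form on $P$. Then every form in the image of
$H^0(Y,g^*\omega_P) \to H^0(Y,\omega_Y)$ is $g^*\alpha$-exact.
\end{lemma}

\begin{proof}
The complex $\Omega^\bullet_{P,\alpha}$ is a bounded exact complex of locally free sheaves,
so its pull-back to $Y$ is exact. The classes in question come from the hypercohomology of
this pull-back, through the morphism of complexes
$g^*\Omega^\bullet_{P,\alpha} \to \Omega^\bullet_{Y,g^*\alpha}$.
\end{proof}

\begin{lemma}
\label{l:GR}
Let $q \colon Y \to Z$ be a projective resolution of an affine variety. Let
$\alpha = \sum_{i=1}^k a_i\beta_i$, where $a_i \in \cO(Z)$ and
$\beta_i \in H^0(Y,\Omega^1_Y)$. Then every $\alpha$-exact form belongs to
$(a_1,\dots,a_k) \cdot H^0(Y,\omega_Y)$.
\end{lemma}

\begin{proof}
The map $\alpha \colon T_Y \to \cO_Y$ factors as
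\[
T_Y \xrightarrow{(\beta_i)} \cO_Y^{\oplus k} \xrightarrow{(a_i)} \cO_Y.
\]
Let $K^\bullet$ be the Koszul complex of $a_1,\dots,a_k$ on $Y$, placed in degrees
$-k,\dots,0$. The exterior powers of the first map give a morphism of complexes
$\Omega^\bullet_{Y,\alpha}[N] \to \omega_Y \otimes K^\bullet$, which is the identity of
$\omega_Y$ in degree zero. The terms of $\omega_Y \otimes K^\bullet$ are direct sums of
copies of $\omega_Y$. Since $Z$ is affine, the Grauert--Riemenschneider theorem \cite{GR70}
gives $H^j(Y,\omega_Y) = 0$ for $j > 0$. Therefore
\[
\bH^0(Y,\omega_Y \otimes K^\bullet) = H^0(Y,\omega_Y)\big/(a_1,\dots,a_k) \cdot H^0(Y,\omega_Y),
\]
and an $\alpha$-exact form maps to zero in this group.
\end{proof}

Let now $G$ be a torus with character lattice $M$, acting on an affine variety $Z = \Spec R$,
so that $R$ is $M$-graded. For $\chi \in M_\bQ$, we denote by $Z^\sst(\chi)$ the union of the
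open sets $Z_h = \{h \ne 0\}$, where $h$ is homogeneous of degree a positive multiple of
$\chi$. Let $q \colon Y \to Z$ be an equivariant projective resolution. The cohomology of
$\Omega_Y^p$ on invariant open sets, with or without invariant supports, is $M$-graded.
Our convention is that $dh$ has the same degree as $h$.

The following is a variant of Teleman's quantization theorem \cite{Tel00}; see also
\cite{Tor20} for the case of twisted differential forms. Here $Y$ is not complete and the
linearization is not ample on $Y$, so we give a proof. It follows Teleman's, and uses the
stratifications of Kempf and Hesselink \cite{Kem78,Hes79} and of Bia{\l}ynicki-Birula
\cite{BB73}.

\begin{theorem}
\label{th:quant}
Let $\chi \in M$ and $Y^\sst = q^{-1}(Z^\sst(\chi))$. Then the restriction map
\[
H^j(Y,\Omega_Y^p)_\chi \to H^j(Y^\sst,\Omega_Y^p)_\chi
\]
is an isomorphism for all $j$ and $p$.
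\end{theorem}

We first treat local cohomology for an action of a one dimensional torus.

\begin{lemma}
\label{l:weights}
Assume that $M = \bZ$. Let $Z^+ \subset Z$ be the zero set of the homogeneous elements of
negative degree, and let $Y^+ = q^{-1}(Z^+)$. Then $H^j_{Y^+}(Y,\Omega_Y^p)$ is zero in
negative degrees for all $j$ and $p$.
\end{lemma}

\begin{proof}
Suppose first that $Y = Z$. Give $Y^+$ the scheme structure defined by the ideal $I$
generated by $R_{<0}$. The ring $\cO(Y^+)$ is nonnegatively graded, and its positive part
defines the fixed locus $F$.

Let $y \in F$, and choose homogeneous local parameters $u_1,\dots,u_N$ at $y$, of which
$u_1,\dots,u_c$ are those of negative degree. Modulo any power of $\fm_y$, a homogeneous
element of $R$ is a polynomial in the $u_i$, homogeneous of the same degree. If this degree
is negative, then every monomial involves one of $u_1,\dots,u_c$. By Krull's intersection
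theorem, these parameters generate $I$ at $y$. So $Y^+$ is smooth along $F$. Every nonempty
closed invariant subset of $Y^+$ meets $F$, and hence $Y^+$ is smooth.

We can treat each connected component of $Y^+$ separately. Let $c$ be its codimension and
$\mathcal N$ its normal bundle. The local cohomology of $\Omega_Y^p$ is zero for $j \ne c$,
and for $j = c$ it has an exhaustive increasing filtration by graded submodules with
quotients
\[
Q_k = H^0\big(Y^+,\Omega_Y^p|_{Y^+} \otimes \det \mathcal N \otimes \Sym^k \mathcal N\big),
\qquad k \ge 0.
\]
Each $Q_k$ is a finitely generated graded $\cO(Y^+)$-module. Its component of lowest degree
injects into $Q_k/\cO(Y^+)_{>0}Q_k$, so this degree occurs in the fiber of $Q_k$ at some point
$y \in F$. This fiber is spanned by the elements
\[
du_{i_1} \wedge \dots \wedge du_{i_p} \otimes
\partial_{u_1} \wedge \dots \wedge \partial_{u_c} \otimes
\partial_{u_1}^{k_1} \cdots \partial_{u_c}^{k_c}.
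\]
All of them have nonnegative degree, because each $du_i$ of negative degree appears at most
once and is compensated by $\partial_{u_i}$. This proves the lemma when $Y = Z$.

In general, there is a linearized very ample line bundle on $Y$ \cite{Sum74}. Choose
homogeneous sections $w_0,\dots,w_l$, of degrees $e_0,\dots,e_l$, giving a closed embedding
$Y \subset Z \times \bP^l$. For $e \in \bZ$, let $Y_e$ be the union of the open sets
$\{w_i \ne 0\}$ with $e_i \le e$, and let $S_e = Y^+ \cap (Y_e \setminus Y_{e-1})$.
By the long exact sequences of local cohomology, it suffices to show that
$H^j_{S_e}(Y_e,\Omega_Y^p)$ is zero in negative degrees.

The set $S_e$ is covered by the affine open sets $\{w_i \ne 0\}$ with $e_i = e$. Let $V$ be an
intersection of some of them, and let $i$ be one of the indices involved. The ring $\cO(V)$ is
generated by $R$, by the ratios $w_j/w_i$, and by elements of degree zero. Hence
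$S_e \cap V$ is exactly the zero set of the homogeneous elements of negative degree of
$\cO(V)$. The first case applies to $V$, and we conclude by excision and Mayer--Vietoris.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quant}]
Fix a rational scalar product on $M_\bR$ and finitely many homogeneous generators of $R$.
For $z \in Z$, let $C(z) \subset M_\bR$ be the convex cone spanned by the degrees of the
generators that do not vanish at $z$. For $\theta \in M_\bQ$, we have $z \in Z^\sst(\theta)$ if
and only if $\theta \in C(z)$. Let $\chi + \mu(z)$ be the point of $C(z)$ nearest to $\chi$.
The function $\mu$ takes finitely many values, all rational, and $Z^\sst(\chi) = \{\mu = 0\}$.

Let $\mu_1,\dots,\mu_r$ be the nonzero values, in order of nondecreasing length, and let
\[
Z_{(a)} = \big\{z \in Z \mid \mu(z) \in \{0,\mu_1,\dots,\mu_a\}\big\}.
\]
For $z'$ in a neighborhood of $z$ we have $C(z') \supset C(z)$. Since the nearest point of a
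closed convex set is unique, either $\mu(z') = \mu(z)$ or $|\mu(z')| < |\mu(z)|$. So the
$Z_{(a)}$ form an increasing sequence of invariant open sets, going from $Z^\sst(\chi)$ to $Z$.
It suffices to show that the cohomology of $\Omega_Y^p$ on $q^{-1}(Z_{(a)})$, with supports in
the inverse image of $\{\mu = \mu_a\}$, is zero in degree $\chi$.

Let $\theta = \chi + \mu_a$. As $\theta$ is the point nearest to $\chi$ in a convex cone,
we have
\[
\langle \mu_a,\theta \rangle = 0, \qquad \langle \mu_a,\chi \rangle = -|\mu_a|^2 < 0.
\]
Moreover, $\mu(z) = \mu_a$ if and only if $\theta \in C(z)$ and $\langle \mu_a,\cdot \rangle \ge 0$
on $C(z)$. Consider the $\bZ$-grading of $R$ defined by a positive integral multiple of
$\langle \mu_a,\cdot \rangle$. In the notation of Lemma~\ref{l:weights}, we have
\[
\{\mu = \mu_a\} = Z^\sst(\theta) \cap Z^+, \qquad Z^\sst(\theta) \subset Z_{(a)}.
\]
The open set $Z^\sst(\theta)$ is covered by finitely many sets $Z_h$, where $h$ is
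$M$-homogeneous and has degree zero for the $\bZ$-grading. Their intersections are of the same
form, and $(Z_h)^+ = Z_h \cap Z^+$. By Lemma~\ref{l:weights}, excision and Mayer--Vietoris, the
cohomology in question is zero in every degree $m$ with $\langle \mu_a,m \rangle < 0$.
This applies to $m = \chi$.
\end{proof}

For a homomorphism $\lambda \colon M \to \bZ$, we denote by $Z^\lambda \subset Z$ the fixed scheme
of the corresponding one-parameter subgroup. Its ideal $J_\lambda$ is generated by the $R_m$
with $\lambda(m) \ne 0$. We come to the main result of this section.

\begin{theorem}
\label{th:main}
Let $Z = \Spec R$ be a normal affine variety with an action of a torus, and let $t \in R_0$.
Assume that the canonical sheaf $\omega_Z$ is generated by a homogeneous form $\sigma$ of
degree $\chi$, and that $Z^\sst(\chi) \ne \emptyset$. Assume also that, for some equivariant
projective resolution $q \colon Y \to Z$, the form $\sigma$ is regular and $dt$-exact on
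$Y^\sst = q^{-1}(Z^\sst(\chi))$. Then $t \colon Z \to \bA^1$ is submersive, and so is its
restriction to $Z^\lambda$ for every $\lambda$.
\end{theorem}

\begin{proof}
Let $N = \dim Z$. By Theorem~\ref{th:quant} with $j = 0$ and $p = N$, the form $\sigma$ is
regular on $Y$. Since $dt$ has degree zero, the hypercohomology of $\Omega^\bullet_{Y,dt}$ is
graded. The same theorem, together with the hypercohomology spectral sequence, shows that
\[
\bH^N(Y,\Omega^\bullet_{Y,dt})_\chi \to \bH^N(Y^\sst,\Omega^\bullet_{Y,dt})_\chi
\]
is an isomorphism. Hence $\sigma$ is $dt$-exact on the whole of $Y$.

Suppose that $t - t(z) \in \fm_z^2$ for some $z \in Z$. Then $t - t(z) = \sum a_ib_i$, where
$a_i,b_i \in R$ vanish at $z$, and so $dt = \sum (a_i\,db_i + b_i\,da_i)$ on $Y$.
Lemma~\ref{l:GR} gives
\[
\sigma \in \fm_z \cdot H^0(Y,\omega_Y) \subset \fm_z \cdot H^0(Z,\omega_Z) = \fm_z\,\sigma,
\]
which is absurd. Therefore $t$ is submersive.

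If $z \in Z^\lambda$, then $\lambda$ defines a $\bZ$-grading on $\fm_z/\fm_z^2$, and the image of
$J_\lambda$ is the sum of the components of nonzero degree. The class of $t - t(z)$ is nonzero
and has degree zero. So it remains nonzero in the cotangent space of $Z^\lambda$ at $z$.
\end{proof}

\section{Lifting flips}

We first apply Theorem~\ref{th:main} to the Cox ring of a family of Fano manifolds, with the
conventions of Section~2.

\begin{theorem}
\label{th:Fano}
Let $X \to T$ be a smooth family of Fano manifolds, and let $Z = \Spec R(X)$.
\begin{enumerate}
\item
The scheme $Z$ is submersive over $T$, and so is $Z^\lambda$ for every
$\lambda \colon M \to \bZ$.
\item
If $X'$ is a small $\bQ$-factorial modification of $X$ over $T$ and $\psi \colon X' \to W$ is an
elementary birational contraction over $T$, then the center of $\psi$ is submersive over $T$.
\end{enumerate}
\end{theorem}

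\begin{proof}
The first assertion is local on $T$. We can thus assume that there is an \'etale map
$t \colon T \to \bA^1$, and that $\omega_X^{-1} \cong L^\chi$ for some $\chi \in M$.
Let
\[
\pi \colon U = \Spec_X \bigoplus_{m \in M} L^m \to X.
\]
This is a torsor under the torus with character lattice $M$, and $R := R(X) = \cO(U)$.
Hence $Z$ is normal, and it is of finite type by Theorem~\ref{th:BCHM}.

If $h \in R_{k\chi}$ with $k > 0$, then the open set $\{h \ne 0\}$ of $X$ is affine, because
$L^\chi$ is ample. Its inverse image in $U$ is therefore $\Spec R_h$. These open sets cover $U$,
so the natural map $U \to Z$ identifies $U$ with $Z^\sst(\chi)$. The complement of $U$ has
codimension at least two. Indeed, on a normal affine variety every prime divisor is the only
pole of some rational function, whereas $\cO(U) = \cO(Z)$.

The relative canonical bundle of $\pi$ is trivialized by an invariant form, so that
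\[
H^0(U,\omega_U)_m = H^0(X,\omega_X \otimes L^m).
\]
For $m = \chi$, the constant function $1$ gives a nowhere vanishing form $\sigma$ on $U$ of
degree $\chi$, and this form generates $\omega_Z$. Let $q \colon Y \to Z$ be an equivariant
projective resolution that is an isomorphism over the smooth locus
\cite[Chapter~3]{Kol07}. Then $Y^\sst = U$. Since $X$ is smooth over $T$, the form $dt$ does
not vanish on $U$, and hence $\sigma$ is $dt$-exact there. Now (1) follows from
Theorem~\ref{th:main}.

We turn to (2). For $m \in M$, let $D_m$ be the transform on $X'$ of a divisor of $L^m$.
Every Weil divisor on $X'$ is linearly equivalent to some $D_m$, up to a pull-back from $T$,
and such pull-backs do not affect the products in Definition~\ref{def:center}. Let $C$ be a
curve contracted by $\psi$, and let $\lambda \colon M \to \bZ$ be a nonzero multiple of
$m \mapsto D_m \cdot C$.

Choose an ample line bundle on $W$ whose pull-back is $\cO_{X'}(D_\theta)$ for some
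$\theta \in M$. Then $W$ is covered by the affine open sets $W_h = \{h \ne 0\}$, for
$h \in R_{k\theta}$ and $k > 0$. As $X \rat X'$ is an isomorphism in codimension one, we have
\[
H^0\big(W_h,\psi_*\cO_{X'}(D_m)\big) = (R_h)_m.
\]
It follows that $\cO(W_h) = (R_h)_0$ and
\[
\fc(W_h) = \sum_{\lambda(m) \ne 0} (R_h)_m \cdot (R_h)_{-m} = (J_\lambda R_h)_0.
\]
So the part of the center contained in $W_h$ is $\Spec\,(R_h/J_\lambda R_h)_0$, which is the
quotient of $Z^\lambda \cap Z_h$ by the torus. The quotient map is surjective, and thus (2)
follows from (1).
\end{proof}

By Theorem~\ref{th:dFH}, the fibers of $Z \to T$ are the spectra of the Cox rings of the $X_s$.
So (1) says that every point of the spectrum of the Cox ring of a Fano manifold lifts to first
order, including the singular points of the unstable locus.

\begin{corollary}
\label{cor:constant}
Let $X \to T$ be a smooth family of Fano manifolds. Assume that the center of every small
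elementary contraction of a small $\bQ$-factorial modification of $X$ over $T$ is reduced at
some point. Then the Mori chamber decomposition of $\Mov(X_s)$ does not depend on $s \in T$.
\end{corollary}

\begin{proof}
A center that is reduced at some point contains a nonempty smooth open subset. This subset is
submersive over $T$ by Theorem~\ref{th:Fano}, so it dominates $T$. Apply
Lemma~\ref{l:reduction}.
\end{proof}

For an arbitrary smooth family we use, in place of the Cox ring, the ring of sections of the
multiples of the canonical class over the target of a contraction.

\begin{theorem}
\label{th:MMP}
Let $X \to T$ be a smooth projective morphism from a variety to a smooth curve. Let
$X \rat X'$ be a birational map over $T$ to a normal $\bQ$-Gorenstein variety, projective over
$T$, such that $K_X \ge K_{X'}$.
\begin{enumerate}
\item
The variety $X'$ is submersive over $T$.
\item
Let $\psi \colon X' \to W$ be a projective birational morphism over $T$ to a normal variety,
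such that $-K_{X'}$ is $\psi$-ample. Then the subscheme of $W$ defined by the ideal
\[
\sum_{k \ge 1} \psi_*\cO_{X'}(kK_{X'}) \cdot \psi_*\cO_{X'}(-kK_{X'})
\]
is submersive over $T$.
\end{enumerate}
\end{theorem}

The subscheme in (2) is supported on the image of the exceptional locus of $\psi$, by the
argument given after Definition~\ref{def:center}.

\begin{proof}
We treat both assertions together, taking $\psi$ to be the identity in (1). We can assume that
$T$ is affine with an \'etale map $t \colon T \to \bA^1$. We replace $W$ by an affine open subset
and $X'$ by its inverse image, keeping $X$ projective over $T$. Let
\[
U = \Spec_{X'} \bigoplus_{k \in \bZ} \cO_{X'}(-kK_{X'}), \qquad
R = \cO(U) = \bigoplus_{k \in \bZ} H^0\big(X',\cO_{X'}(-kK_{X'})\big).
\]
Since $X$ is smooth and $K_X \ge K_{X'}$, the variety $X'$ has canonical singularities. Hence
$R_{\le 0}$ is finitely generated by \cite[Theorem~1.2]{BCHM10}, and $R_{\ge 0}$ is finitely
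generated because $-K_{X'}$ is ample. As in the proof of Theorem~\ref{th:Fano}, $Z = \Spec R$ is
a normal variety, $U = Z^\sst(1)$, and the complement of $U$ has codimension at least two.

Over the smooth locus of $X'$, the variety $U$ is the complement of the zero section in the
total space of the canonical bundle. Let $\tau$ be the tautological form on this total space,
and let $\sigma = d\tau$. In local coordinates, $\tau = v\,dx_1 \wedge \dots \wedge dx_n$ and
$\sigma = dv \wedge dx_1 \wedge \dots \wedge dx_n$, where $v$ is the fiber coordinate. The fibers of
$U \to X'$ are one dimensional, so the inverse image of the singular locus of $X'$ has
codimension at least two. Thus $\sigma$ is a generator of $\omega_Z$ of degree $1$.

Choose an equivariant projective resolution $Y \to Z$ such that the induced map
$h \colon Y \rat X$ is a morphism. Let $P$ be the total space of $\omega_X$. Viewing $\tau$ as a
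rational section of $h^*\omega_X$, we obtain a birational map $g \colon Y \rat P$, and $\tau$ is the
pull-back of the tautological form $\tau_P$ of $P$.

We claim that $g$ is a morphism on $Y^\sst$, that is, that $\tau$ is a regular section of
$h^*\omega_X$ there. Let $\eta$ be a generator of $\cO_{X'}(rK_{X'})$ on an open subset of $X'$, for
some $r > 0$. Over this subset, $\tau^r = u\eta$ for a unit $u$ on $U$. The inequality
$K_X \ge K_{X'}$ says that, over the same subset, $\eta$ is a regular section of the pull-back of
$\omega_X^r$ to the normalization of the graph of $X \rat X'$. As $Y^\sst$ maps to this
normalization, the claim follows.

We conclude that $\sigma = g^*d\tau_P$ is regular on $Y^\sst$. Since $P$ is smooth over $T$, the
form $\sigma$ is $dt$-exact on $Y^\sst$ by Lemma~\ref{l:exact}. Theorem~\ref{th:main} now shows that
$Z$ and its fixed scheme are submersive over $T$. If $\psi$ is the identity, then $Z = U$ maps
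onto $X'$, and this gives (1). The fixed scheme is the spectrum of
$R_0/\sum_{k \ge 1} R_kR_{-k}$, and this gives (2).
\end{proof}

Lemmas~\ref{l:exact} and~\ref{l:GR} do not require $\alpha$ to be the differential of a function,
and they give the following analog of Theorem~\ref{th:B} for global one-forms.

\begin{corollary}
Let $X \rat X'$ be a birational map of smooth projective varieties with $K_X \ge K_{X'}$.
If a holomorphic one-form $\alpha$ on $X$ has no zeros, then neither has the corresponding
one-form $\alpha'$ on $X'$.
\end{corollary}

\begin{proof}
Suppose that $\alpha'$ vanishes at $z$. Let $Z$ be an affine neighborhood of $z$ on which
$\Omega^1_{X'}$ is free, and let $\sigma$ be a generator of $\omega_Z$. Then
$\alpha' = \sum a_i\beta_i$ on $Z$, with $a_i \in \fm_z$. Let $Y \to Z$ be a projective resolution
such that $g \colon Y \rat X$ is a morphism. Since $K_X \ge K_{X'}$, the form $\sigma$ is a regular
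section of $g^*\omega_X$, so it is $g^*\alpha$-exact by Lemma~\ref{l:exact}. Lemma~\ref{l:GR} gives
$\sigma \in \fm_z\sigma$, a contradiction.
\end{proof}

The last example shows that, in a situation like that of Theorem~\ref{th:MMP}, a first order
lift need not extend any further. Its special fiber is one of the fourfold contractions
described in \cite{AW98}.

\begin{example}
\label{eg:second}
Let $X' \subset \bA^6$ be the quadric cone $u_1w_1 + u_2w_2 + u_3w_3 = 0$, let $t = u_1 + w_1$, and
let $X \to X'$ be the blow-up of $\{u = 0\}$. Writing $u_i = ex_i$, we see that $X$ is a vector
bundle over $\bP^2_x$, with fiber coordinates $e,w_1,w_2,w_3$ subject to $\sum x_iw_i = 0$.
The function $t = ex_1 + w_1$ is linear and nonzero on each fiber, so $X$ is smooth over
$\bA^1_t$. The exceptional divisor has discrepancy one, so $K_X \ge K_{X'}$.

The fiber $X'_0$ has a node at the origin, and the other fibers are smooth. Setting
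$u_1 = w_1 = t/2$, and the other coordinates equal to zero, gives a section of $X'$ over
$\bC[t]/(t^2)$ through the node. It does not extend over $\bC[t]/(t^3)$, since the equation of
$X'$ takes the value $t^2/4$ on any extension to $\bA^6$.
\end{example}

\end{document}
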